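\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Plane Curves and Calabi--Yau Varieties as Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Kr\"ahmer and Tabiri that every affine plane curve is a quantum homogeneous space, working over an algebraically closed field of characteristic zero. It is a special case of two global classification theorems. An affine variety is a quantum homogeneous space of a pointed Hopf algebra if and only if its coordinate ring is a tower of polynomial and monic extensions. It is a quantum homogeneous space with only free relative Hopf modules if and only if it is Gorenstein of pure dimension with trivial canonical bundle. In particular, all complete intersections are quantum homogeneous spaces. We also prove the conjecture of Brown and Tabiri on the Hopf algebras $A(g,f)$ in all degrees. On the other hand, a very general once-punctured curve of genus at least two is not a quantum homogeneous space of any residually finite dimensional Hopf algebra. The existence results use data resembling those in Benner's description of codifferential calculi by quadratic coalgebras.
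\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If an affine algebraic group acts transitively on an affine variety $X$, then the choice of a base point embeds $\mathcal{O}(X)$ as a coideal subalgebra into the coordinate ring of the group, and the extension is faithfully flat. A \emph{quantum homogeneous space} is a right coideal subalgebra $B$ of an arbitrary Hopf algebra $H$ such that $H$ is faithfully flat over $B$. Once $H$ may be noncommutative, a commutative $B$ need no longer be smooth. Goodearl and Zhang \cite[Construction 1.2]{GZ10} realized the cusps $y^m=x^n$ in this way, and Kr\"ahmer and Tabiri \cite{KT17} the nodal cubic (see also \cite{KM18}).

These examples led Kr\"ahmer and Tabiri to ask which affine varieties are quantum homogeneous spaces, and to conjecture that every plane curve is one \cite{KT17}. The strongest published result known to us is due to Brown and Tabiri \cite{BT18}. They attach a pointed Hopf algebra $A(g,f)$ to a curve of the form $g(x)=f(y)$, and conjecture that it contains the curve as a quantum homogeneous space. They prove this when each of $f$ and $g$ has degree at most five or is a power of the variable. The difficulty is to show that a Hopf algebra given by generators and relations does not collapse.

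This article proves both conjectures and answers the general question for two classes of quantum homogeneous spaces. The first class consists of those in pointed Hopf algebras, and contains the curves just mentioned. Theorem \ref{ThmPointed} states that a finitely generated commutative algebra belongs to it exactly when it is obtained from the ground field by finitely many steps
\[
A\subseteq A[y]\qquad\text{or}\qquad A\subseteq A[y]/(F),\quad F\text{ monic}.
\]
Every hypersurface is of this form, which gives the conjecture of Kr\"ahmer and Tabiri. The conjecture of Brown and Tabiri is Theorem \ref{ThmBT}.

The second, larger class consists of the quantum homogeneous spaces whose relative Hopf modules are all free, so that all homogeneous vector bundles are trivial. By Theorem \ref{ThmCY}, a variety belongs to it exactly when it is Gorenstein of pure dimension with trivial canonical bundle. This covers all complete intersections and all Gorenstein cones. In both theorems the Hopf algebra can be chosen finitely generated, and any point can serve as the base point.

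The canonical bundle is an obstruction beyond these two classes. Theorem \ref{ThmObstruction} shows that a very general once-punctured smooth curve of genus at least two is not a coideal subalgebra of any finitary dual. We do not decide which varieties with nontrivial canonical bundle are quantum homogeneous spaces when no restriction is placed on the Hopf algebra.

Our construction has a formal parallel in Benner's work on codifferential calculi \cite{Ben26}. There, calculi on an algebra are replaced by their counterparts on a coalgebra predual. Under suitable hypotheses, the maximal prolongation is then governed by a tangent space $T$ and a subspace $\check R\subseteq T\otimes T$, through the quadratic coalgebra $\mathfrak{C}(T,\check R)$, with differential determined by its degree two part $\delta_2$ \cite[Sections 3.4 and 5.3]{Ben26}. Benner extracts these data from a given Hopf algebra. We go in the opposite direction: we write down $T$, $\check R$ and $\delta_2$ using the predual of a polynomial ring, and let them define an algebra. The degree three part of $\mathfrak{C}(T,\check R)$ then accounts for all ambiguities of the presentation at once, regardless of the degrees of the equations of $X$ (Theorem \ref{ThmPBW}).

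Several other ingredients have precedents. Testing a presentation on $\check R\otimes T\cap T\otimes\check R$ is familiar from \cite{BG96}. The algebras of Section \ref{SecCoeff} are graded versions of the Sweedler product \cite{AJ13}. They generalize Clifford algebras of forms \cite{Rob69,Chi78}, and are close to the Clifford algebras of finite morphisms of \cite{KL15}. Section \ref{SecFamilies} adapts Manin's universal coactions \cite{Man88}. Section \ref{SecCY} uses cogroupoids \cite{Bic14} and a degeneration of Gorenstein algebras that appears in \cite{HJNY22}. Universal coactions between Frobenius algebras are studied in \cite{GV24}, where the Frobenius structure is preserved; we preserve the Frobenius form only up to an invertible element. The use of Hopf module structures on Hochschild cohomology follows Kr\"ahmer \cite{Kra12}.

\medskip
\emph{Summary of the Paper.} Section \ref{SecPrelim} contains conventions and a freeness criterion. The basis theorem is proved in Section \ref{SecCoeff}, and Section \ref{SecFamilies} explains how to pass from its output to a Hopf algebra. The two classifications occupy Sections \ref{SecPointed} and \ref{SecCY}. Section \ref{SecCurves} treats punctured curves.

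\section{Preliminaries on quantum homogeneous spaces}\label{SecPrelim}

Throughout, $k$ is an algebraically closed field of characteristic zero. An \emph{affine algebra} is a nonzero finitely generated commutative $k$-algebra, and varieties are reduced but possibly reducible. All Hopf algebras, including Hopf subalgebras, have a bijective antipode $S$. We use Sweedler notation.

A subalgebra $B$ of a Hopf algebra $H$ is a \emph{right coideal subalgebra} if $\Delta(B)\subseteq B\otimes H$. A \emph{relative Hopf module} is a left or right $B$-module in the monoidal category of right $H$-comodules. For instance, $H$ is one on either side.

\begin{definition}
An algebra $B$ is a \emph{quantum homogeneous space} of $H$ if it is embedded as a right coideal subalgebra such that $H$ is faithfully flat as a left and as a right $B$-module. The restriction of the counit to $B$ is the \emph{base point}.
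\end{definition}

The second case of the next lemma is due to Masuoka \cite{Mas91}, and the argument goes back to Radford \cite{Rad77}.

\begin{lemma}\label{LemFree}
Let $B\subseteq H$ be a right coideal subalgebra. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item Some Hopf subalgebra $K$ contains the coradical of $H$ and satisfies $B\cap K=k$.
\item $H$ is pointed, and every group-like element in $B$ is invertible in $B$.
\end{enumerate}
Then all relative Hopf modules are free. In particular, $B$ is a quantum homogeneous space of $H$.
\end{lemma}

\begin{proof}
By passing to $H^{op}$ it suffices to treat right modules. Let $M\neq0$ be a relative Hopf module and $L\subseteq M$ a simple subcomodule. We claim that the colinear map $L\otimes B\to M$ is injective. If not, its kernel contains a simple subcomodule $N$.

In case (a), the coefficients of $L$ and $N$ lie in $K$. The inclusion $N\to L\otimes B$ corresponds to a colinear map $L^*\otimes N\to B$, whose image $B'$ therefore satisfies $\Delta(B')\subseteq B'\otimes K$. Applying $\varepsilon\otimes\id$ gives $B'\subseteq B\cap K=k$. Hence $N\subseteq L\otimes1$, where our map is injective, a contradiction. In case (b), we have $L=kv$ and $N=k(v\otimes\gamma)$ for a group-like $\gamma\in B$. Then $v\gamma=0$ contradicts the invertibility of $\gamma$.

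So every nonzero relative Hopf module has a nonzero free subobject. By transfinite induction, $M$ has a continuous well-ordered filtration with free quotients, and is thus free.
\end{proof}

\section{Coefficient algebras}\label{SecCoeff}

In this section $Q=k[z_0,\dots,z_r]$ carries its standard grading, and $z:=z_0$. We fix a nonzero graded algebra $G=\bigoplus_{n\ge0}G_n$ over $Q$, with $Q$ acting centrally, and put $K:=G_0$. We assume:
\begin{equation}\label{eq:F}
\text{$G$ is a free right $Q\otimes K$-module on $\{1\}\cup\mathcal{G}$,}
\end{equation}
where $\mathcal{G}$ consists of homogeneous elements of positive degree. Our aim is to write each element of $G_n$ as a form of degree $n$ with coefficients in a fixed $k$-algebra.

\subsection{The quadratic data}

An \emph{index} is a weakly decreasing, possibly empty, word $\alpha$ in the symbols $0,\dots,r$. Indices of length $|\alpha|=n$ label the monomials $z^\alpha$ of degree $n$. The coalgebra predual $C=\bigoplus_n Q_n^*$ of $Q$ has the dual basis $c_\alpha$, and
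\[
\Delta(c_\alpha)=\sum_{z^\beta z^\gamma=z^\alpha}c_\beta\otimes c_\gamma .
\]

Choose a $k$-basis $\{1\}\cup\mathcal{K}$ of $K$ and set $\mathcal{L}:=\mathcal{G}\cup\mathcal{K}$. A pair $(g,h)\in\mathcal{L}^2$ is \emph{reducible} unless $g\in\mathcal{G}$ and $h\in\mathcal{K}$. A word in $\mathcal{L}$ is \emph{normal} if no pair of adjacent letters is reducible. The normal words are the $gh$ with $g\in\{1\}\cup\mathcal{G}$ and $h\in\{1\}\cup\mathcal{K}$, so they form a $Q$-basis of $G$. For a reducible pair, let $p_{gh}$ be the $Q$-linear combination of normal words that equals $gh$ in $G$. Then $r_{gh}:=gh-p_{gh}$ is a homogeneous element of the free algebra $Q\langle\mathcal{L}\rangle$.

The role of the tangent space is played by
\[
T:=\bigoplus_{g\in\mathcal{L}}C_{|g|}\otimes g,\qquad g_\alpha:=c_\alpha\otimes g .
\]
Let $\mathcal{T}$ be its tensor algebra, and let $\lambda\colon Q\langle\mathcal{L}\rangle\to Q\otimes\mathcal{T}$ be the $Q$-algebra map with $\lambda(g)=\sum_{|\alpha|=|g|}z^\alpha\otimes g_\alpha$. For homogeneous $p$ we write $\lambda(p)=\sum_{|\alpha|=|p|}z^\alpha\otimes p_\alpha$. Coefficients of products are computed by the coproduct of $C$:
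\begin{equation}\label{eq:Prod}
(pp')_\alpha=\sum_{z^\beta z^\gamma=z^\alpha,\ |\beta|=|p|}p_\beta\,p'_\gamma .
\end{equation}

\begin{definition}
Let $\check R\subseteq T\otimes T$ be the span of the linearly independent elements $(gh)_\alpha$ with $(g,h)$ reducible, and define $\delta_2\colon\check R\to\mathcal{T}$ by $(gh)_\alpha\mapsto(p_{gh})_\alpha$. The \emph{coefficient algebra} of $G$ is
\[
E(G):=\mathcal{T}/\langle\rho-\delta_2(\rho)\mid\rho\in\check R\rangle .
\]
\end{definition}

In the notation of \cite{Ben26}, we consider the degree three part of the quadratic coalgebra,
\[
\mathfrak{C}^{(3)}(T,\check R)=\check R\otimes T\cap T\otimes\check R,
\]
and on it the map $\delta_3:=\delta_2\otimes\id-\id\otimes\delta_2$ with values in $\mathcal{T}$.

We also need an order. The \emph{shape} of a word in $\mathcal{L}$ is the tuple $(n,j,l_0,\dots,l_j)$. Here $n$ is its degree, $j$ is the number of its letters in $\mathcal{G}$, and $l_0,\dots,l_j$ count the letters in $\mathcal{K}$ before, between and after these. Shapes are ordered lexicographically. Two words in the $g_\alpha$ are compared first by the shapes of the underlying words, and then lexicographically by the concatenations of their indices. Both partial orders are compatible with multiplication and satisfy the descending chain condition.

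\begin{lemma}\label{LemOverlap}
\begin{enumerate}[label=(\arabic*)]
\item Every word in $p_{gh}$ has smaller shape than $gh$. The leading word of $(r_{gh})_\alpha$ is $g_\beta h_\gamma$, where $\alpha=\beta\gamma$ as words.
\item If $g_\beta h_\gamma$ and $h_\gamma l_\eta$ are both leading words, then $\alpha:=\beta\gamma\eta$ is an index, and $g_\beta h_\gamma l_\eta$ is the leading word of $(ghl)_\alpha\in\mathfrak{C}^{(3)}(T,\check R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(1)}: The word $gh$ has shape $(n,2,0,0,0)$, $(n,1,1,0)$ or $(0,0,2)$. A normal word in $p_{gh}$ has degree less than that of $gh$, or else shape $(n,1,0,l)$ or $(0,0,l)$ with $l\le1$. For the second claim use \eqref{eq:Prod}, noting that an index is the lexicographically largest of its rearrangements.

\emph{(2)}: The words $\beta\gamma$ and $\gamma\eta$ are weakly decreasing, hence so is $\alpha$ if $\gamma$ is nonempty. If $\gamma$ is empty, then $h\in\mathcal{K}$. Since $(g,h)$ is reducible, also $g\in\mathcal{K}$, so $\alpha=\eta$. The rest follows by applying \eqref{eq:Prod} to $(gh)l$ and to $g(hl)$.
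\end{proof}

\subsection{A Poincar\'e--Birkhoff--Witt basis}

By Lemma \ref{LemOverlap}, repeatedly replacing $gh$ by $p_{gh}$ reduces every element of $Q\langle\mathcal{L}\rangle$ to a combination of normal words. Hence the $r_{gh}$ are defining relations for $G$, and $\lambda$ descends to a $Q$-algebra map
\[
\lambda\colon G\to Q\otimes E(G),\qquad\lambda(G_n)\subseteq Q_n\otimes E(G).
\]

\begin{theorem}\label{ThmPBW}
\begin{enumerate}[label=(\arabic*)]
\item A basis of $E(G)$ is given by the words $g^1_{\alpha_1}\cdots g^j_{\alpha_j}h$ with $j\ge0$, $g^i\in\mathcal{G}$ and $h\in\{1\}\cup\mathcal{K}$, such that none of the words $\alpha_i\alpha_{i+1}$ is weakly decreasing. In particular, $K$ embeds into $E(G)$.
\item Let $Q\to\Lambda$ be a map of commutative algebras with $z\mapsto1$. Then the map $\Lambda\otimes_QG\to\Lambda\otimes E(G)$ induced by $\lambda$ is injective.
\end{enumerate}
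\end{theorem}

\begin{proof}
\emph{(1)}: The listed words are those containing no leading word of a relation $(r_{gh})_\alpha$. By the diamond lemma \cite[Theorem 1.2]{Ber78}, it suffices to show that all ambiguities are resolvable relative to the order. The leading words are distinct and of length two, so only the overlaps $w=g_\beta h_\gamma l_\eta$ of Lemma \ref{LemOverlap} occur. Let $I_w$ be the span of all products $w'(r_{g'h'})_\mu w''$, with words $w',w''$, whose leading word is smaller than $w$. We need
\[
(r_{gh})_{\beta\gamma}\,l_\eta-g_\beta\,(r_{hl})_{\gamma\eta}\in I_w .
\]
Expand $(r_{gh}l)_\alpha$ and $(g\,r_{hl})_\alpha$ by \eqref{eq:Prod}. Apart from the two terms just displayed, all terms lie in $I_w$, because their concatenated indices are rearrangements of $\alpha$ different from $\alpha$. Modulo $I_w$, the element in question is therefore
\[
(r_{gh}l-g\,r_{hl})_\alpha=-(p_{gh}l-g\,p_{hl})_\alpha=-\delta_3((ghl)_\alpha).
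\]
Now $p_{gh}l-g\,p_{hl}$ is a combination of words of smaller shape than $ghl$. It vanishes in $G$ by associativity, so its normal form is zero. It is thus a homogeneous $Q$-linear combination of elements $w'r_{g'h'}w''$ in which $w'g'h'w''$ has smaller shape than $ghl$. Taking the coefficient of $z^\alpha$ gives $\delta_3((ghl)_\alpha)\in I_w$.

\emph{(2)}: A normal word $gh$ is sent to $\sum_\alpha z^\alpha\otimes g_\alpha h$. By (1), the $g_\alpha h$ are distinct basis elements. For $\alpha=0\cdots0$ the coefficient $z^\alpha$ becomes $1$ in $\Lambda$, so the images of the normal words are linearly independent over $\Lambda$.
\end{proof}

\section{Hopf algebras from triangular families}\label{SecFamilies}

Let $B$ be an affine algebra with a character $\varepsilon$, and let $K$ be a Hopf algebra. We show that a single homomorphism of the right form suffices to produce a Hopf algebra containing $B$.

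\begin{definition}
A \emph{triangular family} for $B$ over $K$ consists of
\begin{enumerate}[label=(\arabic*)]
\item a finite dimensional generating subspace $W\subseteq B$ with a flag $0=W_0\subset\dots\subset W_s=W$, and right $K$-coactions on the $W_i/W_{i-1}$,
\item an algebra $E$ with algebra maps $\kappa\colon K\to E$ and $\sigma\colon B\to B\otimes E$,
\end{enumerate}
such that $\sigma(W_i)\subseteq W_i\otimes E$, and the map induced by $\sigma$ on $W_i/W_{i-1}$ is the coaction followed by $\id\otimes\kappa$. The family is \emph{faithful} if $\kappa$ and $\iota:=(\varepsilon\otimes\id)\circ\sigma\colon B\to E$ are injective.
\end{definition}

\begin{proposition}\label{PropFamily}
Suppose that $B$ has a faithful triangular family over a finitely generated Hopf algebra $K$. Assume that $\iota(B)\cap\kappa(K)=k$, or that $K$ is the group algebra of a finite group. Then $B$ is a quantum homogeneous space, with base point $\varepsilon$, of a finitely generated Hopf algebra $H\supseteq K$ whose coradical lies in $K$. Moreover, all relative Hopf modules are free.
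\end{proposition}

\begin{proof}
Keep the data (1) fixed, and choose a basis $(w_j)$ of $W$ adapted to the flag. Let $\nu(j)$ be the least $i$ with $w_j\in W_i$. Among the triples $(E,\kappa,\sigma)$ completing (1) to a triangular family there is an initial one $(H,\kappa_H,\rho)$, constructed as follows. Put $\rho(w_j)=\sum_iw_i\otimes h_{ij}$. Here $h_{ij}$ is zero if $\nu(i)>\nu(j)$, the given matrix coefficient in $K$ if $\nu(i)=\nu(j)$, and a new generator if $\nu(i)<\nu(j)$. Adjoin these generators freely to $K$, and impose the relations expressing that $\rho$ respects the relations of $B$.

The triples $(H\otimes H,(\kappa_H\otimes\kappa_H)\Delta,(\rho\otimes\id)\rho)$ and $(k,\varepsilon_K,\id)$ also complete (1). They induce algebra maps $\Delta\colon H\to H\otimes H$ and $H\to k$, compatible with those of $K$, such that
\[
\Delta(h_{ij})=\sum_lh_{il}\otimes h_{lj},\qquad h_{ij}\mapsto\delta_{ij}.
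\]
Thus $H$ is a bialgebra and $\rho$ is a coaction. The given family induces a map $H\to E$, which shows that $\kappa_H$ and the colinear algebra map $(\varepsilon\otimes\id)\rho\colon B\to H$ are injective. We regard $K$ as a subbialgebra and $B$ as a right coideal subalgebra of $H$.

Giving $K$ degree zero and $h_{ij}$ degree $\nu(j)-\nu(i)$ defines a coalgebra filtration of $H$ that starts with $K$. So $K$ contains the coradical \cite[Lemma 5.3.4]{Mon93}. A map from a coalgebra to an algebra is convolution invertible once its restriction to the coradical is \cite[Lemma 5.2.10]{Mon93}. Hence both $H$ and $H^{cop}$ have antipodes. The two alternative assumptions imply conditions (a) and (b) of Lemma \ref{LemFree}, respectively.
\end{proof}

\section{Quantum homogeneous spaces of pointed Hopf algebras}\label{SecPointed}

\subsection{Classification}

We first name the algebras that will occur.

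\begin{definition}
An affine algebra $B$ is a \emph{monic tower} if there are subalgebras $k=B_0\subseteq\dots\subseteq B_s=B$ such that each $B_{i+1}$ is isomorphic over $B_i$ to $B_i[y]$, or to $B_i[y]/(F)$ for a monic polynomial $F$.
\end{definition}

\begin{theorem}\label{ThmPointed}
An affine algebra $B$ is a quantum homogeneous space of a pointed Hopf algebra if and only if it is a monic tower. In that case the base point can be prescribed, and the Hopf algebra can be chosen finitely generated and free over $B$ on both sides, with a finite abelian group of group-like elements.
\end{theorem}

\begin{proof}
Let $B$ be a monic tower with a character $\varepsilon$. By Proposition \ref{PropFamily}, it suffices to construct a faithful triangular family over $k\Gamma$ for a finite abelian group $\Gamma$. This is trivial for $k$. By induction, assume that $B$ arises from $A$ in one step, and that $A$ has such a family $(W,E,\kappa,\sigma)$.

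After refining the flag, $W$ has a basis with $\sigma(w_j)\in w_j\otimes\kappa(\gamma_j)+\sum_{i<j}w_i\otimes E$, where $\gamma_j\in\Gamma$. The products of at most $N$ basis vectors, ordered by length and then lexicographically, span a flag of the same kind. We may therefore assume that $W$ contains $1$ and any prescribed finite subset of $A$. We extend the flag by the step $W\oplus ky$.

If $B=A[y]$, replace $E$ by $E\otimes k[t]$ and send $y$ to $y\otimes1\otimes1+1\otimes1\otimes t$. This is a faithful triangular family.

Now let $B=A[y]/(F)$, where $F=y^n+p_1y^{n-1}+\dots+p_n$ with $n\ge2$ and $p_i\in W$. Put $Q=k[z,t,x_1,\dots,x_n,x_1',\dots,x_n']$ and
\[
G=Q[Y]\Big/\Big(Y^n+\sum_{i=1}^nx_i'z^{i-1}Y^{n-i}-t^n-\sum_{i=1}^nx_iz^{i-1}t^{n-i}\Big),\qquad|Y|=1 .
\]
Then \eqref{eq:F} holds with $G_0=k$ and $\mathcal{G}=\{Y,\dots,Y^{n-1}\}$. Write $\lambda(Y)=t\otimes b+v$, where $v$ is a linear form in $z$, $x_i$, $x'_i$ with coefficients in $E(G)$. The coefficient of $t^i$ in $\lambda(Y^i)$ is $b^i$. Hence $b^n=1$, and $1,b,\dots,b^{n-1}$ are linearly independent by Theorem \ref{ThmPBW}. So $\kappa$ extends to an embedding of $k[\Gamma\times\mathbb{Z}/n]$ into $E\otimes E(G)$.

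Since $B\otimes1$ is central in $B\otimes E$ and $\sigma(A)$ is commutative, there is an algebra map
\[
\psi\colon Q\to B\otimes E,\qquad z\mapsto1,\quad t\mapsto y\otimes1,\quad x_i\mapsto p_i\otimes1,\quad x_i'\mapsto\sigma(p_i).
\]
The element $\tilde y:=(\psi\otimes\id)\lambda(Y)$ commutes with $\sigma(A)\otimes1$. The relation of $G$ gives
\[
\tilde y^{\,n}+\sum_i(\sigma(p_i)\otimes1)\,\tilde y^{\,n-i}=F(y)\otimes1\otimes1=0 .
\]
Thus $y\mapsto\tilde y$ extends $\sigma$ to an algebra map $B\to B\otimes E\otimes E(G)$. It is triangular, since $\tilde y\in y\otimes1\otimes b+W\otimes E\otimes E(G)$.

For faithfulness, map $Q$ to $A$ by $z\mapsto1$, $t\mapsto\varepsilon(y)$, $x_i\mapsto\varepsilon(p_i)$ and $x'_i\mapsto p_i$. Then $A\otimes_QG\cong B$, and the new map $\iota$ is the composite
\[
A\otimes_QG\longrightarrow A\otimes E(G)\xrightarrow{\ \iota\otimes\id\ }E\otimes E(G).
\]
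It is injective by Theorem \ref{ThmPBW} and the induction hypothesis.

Conversely, let $B$ be a quantum homogeneous space of a pointed $H$, and let $\Gamma$ be the set of group-like elements in $B$. For $\gamma\in\Gamma$ we have $\gamma H=H$, hence $\gamma B=B$ by faithful flatness. So $\Gamma$ is an abelian group, and Lemma \ref{LemFree}(b) applies to every right coideal subalgebra between $k\Gamma$ and $B$. In particular $B$ is free over $k\Gamma$, so $k\Gamma$ is Noetherian and $\Gamma$ is finitely generated. As $k[y^{\pm1}]\cong k[t][y]/(y^2-ty+1)$, the algebra $k\Gamma$ is a monic tower.

Choose a finite dimensional subcomodule generating $B$. Its composition factors are one-dimensional, so it has a basis $y_1,\dots,y_s$ adapted to a composition series. Each $A_i:=k\Gamma[y_1,\dots,y_i]$ is a right coideal subalgebra, and $M_n:=\sum_{l\le n}y_i^lA_{i-1}$ is a relative Hopf module over $A_{i-1}$. The quotient $M_n/M_{n-1}$ is free and generated by $y_i^n$, so it is zero or free on $y_i^n$. If it is never zero, then $A_i$ is a polynomial ring over $A_{i-1}$. If it first vanishes at $n$, then $A_i$ has basis $1,y_i,\dots,y_i^{n-1}$ and is a monic extension of $A_{i-1}$.
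\end{proof}

\begin{corollary}
For every nonconstant polynomial $F$, the algebra $k[x_1,\dots,x_n]/(F)$ is a quantum homogeneous space of a pointed Hopf algebra. In particular, the conjecture of Kr\"ahmer and Tabiri holds.
\end{corollary}

\begin{proof}
After a linear change of coordinates and rescaling, $F$ is monic in $x_n$.
\end{proof}

\subsection{The Hopf algebras of Brown and Tabiri}

Let $g\in k[x]$ and $f\in k[y]$ have degrees $n,m\ge2$ and no constant terms. The algebra $A(x,a,g)$ of \cite[Section 1.1]{BT18} has generators $x,a^{\pm1}$. Its relations say that
\begin{equation}\label{eq:BT}
g(ta+x)=g(t)a^n+g(x)
\end{equation}
for a central indeterminate $t$. It is a pointed Hopf algebra with $a$ group-like and $\Delta(x)=1\otimes x+x\otimes a$. Brown and Tabiri then form the pointed Hopf algebra
\[
A(g,f)=A(x,a,g)\otimes A(y,b,f)/\langle a^n-b^m,\ g(x)-f(y)\rangle .
\]

\begin{theorem}\label{ThmBT}
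For all such $g$ and $f$, the natural map from $B=k[x,y]/(g-f)$ to $A(g,f)$ is injective, and $A(g,f)$ is free over $B$ on both sides.
\end{theorem}

\begin{proof}
Let $Q=k[z,t,s]$, and let $G$ be the quotient of $Q[Y]$ by $z^ng(Y/z)-z^ng(t/z)-sz^{n-1}$. Put $E=E(G)$. After setting $z=1$, we have $\lambda(Y)=t\bar a+\bar x$ with $\bar a\in E$ and $\bar x\in k[s]\otimes E$. As before $\bar a^n=1$, and moreover $g(t\bar a+\bar x)=g(t)+s$. Putting $t=0$ gives $g(\bar x)=s$, so $\bar a$ and $\bar x$ satisfy \eqref{eq:BT}.

The same construction for $f$ gives an algebra $E'$, and together we obtain an algebra map $A(g,f)\to k[s]\otimes E'\otimes E$. On $B$ it is the composite
\[
B\longrightarrow k[y]\otimes E\longrightarrow k[s]\otimes E'\otimes E .
\]
Both arrows are injective by Theorem \ref{ThmPBW}(2), applied with $z\mapsto1$ and $t\mapsto0$. For the first take $\Lambda=k[y]$ and $s\mapsto f(y)$, and for the second take $\Lambda=k[s]$.

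Hence $B$ is a right coideal subalgebra of $A(g,f)$. The group of group-like elements of $A(g,f)$ is generated by $a$ and $b$, so its image in $k[s]\otimes E'\otimes E$ is finite. As $B$ embeds there, a group-like element in $B$ has finite order, and Lemma \ref{LemFree}(b) applies.
\end{proof}

\section{Calabi--Yau varieties}\label{SecCY}

Let $B$ be a Cohen--Macaulay affine algebra of pure dimension $d$. It is projective over any Noether normalization $P=k[x_1,\dots,x_d]$, and its canonical module is $\omega_B\cong\Hom_P(B,P)$. It is Gorenstein exactly when $\omega_B$ is invertible. We call $B$ \emph{Calabi--Yau} if $\omega_B\cong B$. No smoothness is required.

\subsection{Framed algebras}

Calabi--Yau algebras admit the following normal form over a polynomial ring.

\begin{definition}
Let $\Lambda$ be a commutative $k$-algebra and $m\ge0$. A \emph{framed algebra} over $\Lambda$ is a commutative $\Lambda$-algebra $R$ with a basis $e_0=1,e_1,\dots,e_m,e_{m+1}=f$ such that
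\[
e_ie_j-\delta_{ij}f\in R^\circ:=\Lambda e_0\oplus\dots\oplus\Lambda e_m,\qquad1\le i,j\le m .
\]
We write $\bar R$ for the framed $k$-algebra with $e_ie_j=\delta_{ij}f$ and $e_if=f^2=0$ for $1\le i,j\le m$.
\end{definition}

\begin{lemma}\label{LemFrame}
Let $B\ne k$ be a Calabi--Yau affine algebra with a character $\varepsilon$. Then $B$ is a framed algebra over some Noether normalization $k[x_1,\dots,x_d]$, in such a way that $\varepsilon(x_i)=\varepsilon(e_j)=0$ for $i,j\ge1$.
\end{lemma}

\begin{proof}
Choose a Noether normalization $P$ and a generator $\phi$ of $\Hom_P(B,P)$. We first arrange that $\phi(1)=0$. If $d\ge1$, let $P'=k[x_1^N,x_2,\dots,x_d]$, and let $\tau\colon P\to P'$ take the last coordinate in the basis $1,x_1,\dots,x_1^{N-1}$. Then $\tau$ generates $\Hom_{P'}(P,P')$, so $\tau\phi$ generates $\Hom_{P'}(B,P')$. For large $N$ we have $\tau\phi(1)=0$, and we replace $(P,\phi)$ by $(P',\tau\phi)$. If $d=0$, a functional is a generator exactly when it is nonzero on each minimal ideal. These ideals are finitely many lines different from $k1$, so some generator vanishes at $1$.

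The form $\phi(bb')$ is unimodular. A $P$-linear retraction $B\to P$ is thus of the form $\phi(f\,\cdot)$, where $\phi(f)=1$. The Gram matrix of $1,f$ is invertible, so their orthogonal complement is again unimodular, of some rank $m$. It defines an $O_m$-torsor on $\mathbb{A}^d$, which reduces to $SO_m$ because $\mathbb{A}^d$ has no nontrivial \'etale double cover. By Raghunathan's theorem \cite{Rag78}, every torsor on $\mathbb{A}^d_k$ under a connected reductive group is trivial. Hence the complement has an orthonormal basis $e_1,\dots,e_m$. Since $\phi$ is the coefficient of $f$, we obtain a frame. Subtracting scalars from the $x_i$ and $e_j$ preserves this property.
\end{proof}

\subsection{The cogroupoid of framed algebras}

Fix $\Lambda$ and $m$. In this subsection, tensor products are over $\Lambda$. For framed algebras $R,R'$, let $G(R,R')$ be the universal $\Lambda$-algebra with a matrix
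\begin{equation}\label{eq:Block}
u=(u_{ij})_{0\le i,j\le m+1}=\begin{pmatrix}1&*&*\\0&a&*\\0&0&D\end{pmatrix},
\end{equation}
in which the $m\times m$ block $a$ and the element $D$ are invertible, such that $e_j'\mapsto\sum_ie_i\otimes u_{ij}$ is an algebra map $R'\to R\otimes G(R,R')$. Comparing coefficients of $f$ in the image of $e_i'e_j'$ gives $a^ta=D\cdot1_m$. Therefore
\begin{equation}\label{eq:Inv}
a^{-1}=D^{-1}a^t,
\end{equation}
and $G(R,R')$ is generated by the $u_{ij}$ and $D^{-1}$.

\begin{lemma}\label{LemCogroupoid}
The formulas $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$, $\varepsilon(u)=1$ and $S(u)=u^{-1}$ define algebra maps
\begin{gather*}
\Delta\colon G(R,R'')\to G(R,R')\otimes G(R',R''),\\
\varepsilon\colon G(R,R)\to\Lambda,\qquad S\colon G(R',R)\to G(R,R')^{op},
\end{gather*}
which satisfy the coassociativity, counit and antipode identities.
\end{lemma}

\begin{proof}
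Only the existence of $S$ needs an argument, since the identities can be checked on generators. Let $\mu,\mu'$ be the multiplications of $R,R'$. Over $G(R,R')$ we have $\mu u_1u_2=u\mu'$, where $u_i$ denotes $u$ acting on the $i$-th tensor factor. Hence $u^{-1}\mu=\mu'u_2^{-1}u_1^{-1}$. This says that $u^{-1}$ defines an algebra map $R\to R'\otimes G(R,R')^{op}$. Its middle block $a^{-1}$ is invertible over the opposite algebra, because by \eqref{eq:Inv} its transpose is the invertible matrix $D^{-1}a$.
\end{proof}

The next lemma shows that the algebras $G(R,R')$ never collapse.

\begin{lemma}\label{LemModule}
The algebra $G(R,R')$ has a left module which is free of rank $m+2$ over $\Lambda$. Moreover, the elements $u_{0j}$ are linearly independent in the $k$-algebra $\bar G:=G(\bar R,\bar R)$.
\end{lemma}

\begin{proof}
We work in the commutative algebra $M=R\otimes R'$, with indices running from $1$ to $m$. Let $M_1$ be the span of $1,e_i,e_i'$, and let $M_2$ be the span of $M_1$ and $f,f',e_ie_j'$. Define a $\Lambda$-linear map $\ell\colon M_2\to\Lambda$ by
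\[
\ell(M_1)=0,\qquad\ell(f)=\ell(f')=1,\qquad\ell(e_ie_j')=\delta_{ij}.
\]
Then also $\ell(e_ie_j)=\ell(e_i'e_j')=\delta_{ij}$. Choose $q\in k$ with $q^2+mq+1=0$, so that $q\ne0,1$, and put $\theta_0=f+q\sum_ie_ie_i'+q^2f'$. Modulo $M_2$,
\[
e_j\theta_0\equiv qfe_j'+q^2e_jf'\equiv qe_j'\theta_0 .
\]
Since $\ell((e_j-qe_j')e_i)=(1-q)\delta_{ij}$, there are $c_i\in\Lambda$ such that $\theta:=\theta_0+\sum_ic_ie_i$ satisfies
\begin{equation}\label{eq:Theta}
e_j\theta-qe_j'\theta\in\ker\ell\qquad\text{for all }j.
\end{equation}

Let $V$ be the $\Lambda$-span of $1$, the $e_i-e_i'$, and $\theta$. By triangularity, these elements form a basis of $M$ both over $R$ and over $R'$. We claim that $R^\circ V=R'^\circ V$. The module $R^\circ V$ is spanned by the $e_j\theta$ together with
\[
M_1,\qquad e_j(e_i-e_i'),\qquad\theta .
\]
The latter lie in $\ker\ell$. Modulo them we have $e_je_i'\equiv\delta_{ij}f$ and $0\equiv(1+mq)f+q^2f'=q^2(f'-f)$, so the quotient of $M_2$ is generated by $f$. Hence they span $\ker\ell$, and $R^\circ V=\ker\ell+\sum_j\Lambda e_j\theta$. In the same way, $R'^\circ V=\ker\ell+\sum_j\Lambda e_j'\theta$. The claim follows from \eqref{eq:Theta}.

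The isomorphism $R'\otimes V\cong M\cong R\otimes V$ is the identity on $1\otimes V$ and maps $R'^\circ\otimes V$ onto $R^\circ\otimes V$. So its matrix over $\End_\Lambda(V)$ has the form \eqref{eq:Block}, with invertible diagonal blocks. This matrix describes the algebra map $R'\to\End_R(M)=R\otimes\End_\Lambda(V)$ given by multiplication. Thus $V$ is a $G(R,R')$-module.

If $R=R'=\bar R$, then $V$ maps isomorphically onto $M/(e_1,\dots,e_m,f)=R'$. Under this isomorphism $u_{0j}$ acts as multiplication by $e_j'$ for $0\le j\le m+1$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{PropProjective}
Each $G(R,R')$ is a projective $\Lambda$-module.
\end{proposition}

\begin{proof}
For a left $G(R',R'')$-module $V$, the map
\[
G(R,R'')\otimes V\to G(R,R')\otimes V,\qquad g\otimes v\mapsto g_{(1)}\otimes g_{(2)}v
\]
has the inverse $g\otimes v\mapsto g_{(1)}\otimes S(g_{(2)})v$. Taking $V$ as in Lemma \ref{LemModule}, we see that projectivity does not depend on the second argument. Likewise, for a right $G(R,R')$-module $V$, the map $v\otimes g\mapsto vg_{(1)}\otimes g_{(2)}$ is an isomorphism $V\otimes G(R,R'')\to V\otimes G(R',R'')$. Using the $\Lambda$-duals of the modules in Lemma \ref{LemModule}, we see that projectivity does not depend on the first argument either. If both arguments are $\Lambda\otimes_k\bar R$, we get the free module $\Lambda\otimes_k\bar G$.
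\end{proof}

\subsection{Construction of the Hopf algebra}

We now apply Theorem \ref{ThmPBW} to a graded algebra of the form $G(R,R')$.

\begin{theorem}\label{ThmExistence}
Every Calabi--Yau affine algebra $B$ is a quantum homogeneous space of a finitely generated Hopf algebra, with prescribed base point $\varepsilon$, such that all relative Hopf modules are free.
\end{theorem}

\begin{proof}
We may assume that $B\ne k$. Choose a frame as in Lemma \ref{LemFrame}, and write $e_ie_j=\sum_l\mu_{ij}^l(x)e_l$. Let $N$ exceed the degrees of all $\mu_{ij}^l$, and put
\[
n_0=0,\qquad n_1=\dots=n_m=N,\qquad n_{m+1}=2N .
\]
For $i,j\ge1$ we have $n_i+n_j-n_l\ge N$, unless $i,j\le m$ and $l=m+1$, in which case this number is zero and $\mu^l_{ij}=\delta_{ij}$. Hence
\[
z^{n_i+n_j-n_l}\mu_{ij}^l(x/z)
\]
is always a homogeneous polynomial. These are the structure constants of a framed algebra $R$ over $Q=k[z,x_1,\dots,x_d,x_1',\dots,x_d']$, as associativity can be checked after inverting $z$. Replacing $x$ by $x'$ gives a second framed algebra $R'$. Both reduce to $\bar R$ modulo the irrelevant ideal $Q_+$.

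The relations of $G:=G(R,R')$ are homogeneous for $|u_{ij}|=n_j-n_i$. So $G$ is non-negatively graded, and $G/Q_+G=\bar G$. By Proposition \ref{PropProjective} and the graded Nakayama lemma,
\begin{equation}\label{eq:Lift}
\text{homogeneous lifts of a $k$-basis of $\bar G$ form a $Q$-basis of $G$.}
\end{equation}
By Lemma \ref{LemCogroupoid}, $\bar G$ is a graded bialgebra with an antipode. Its degree zero part $K=\bar G_0=G_0$ is generated by the $a_{ij}$ and $D^{\pm1}$. By \eqref{eq:Inv} we have $S^2(h)=D^{-1}hD$ on $K$, so $K$ is a finitely generated Hopf algebra with bijective antipode. Right multiplication and the component $\bar G_n\to\bar G_n\otimes K$ of the coproduct make each $\bar G_n$ a Hopf module over $K$. It is thus a free right $K$-module \cite[Theorem 1.9.4]{Mon93}. Lifting bases and using \eqref{eq:Lift}, we conclude that $G$ satisfies \eqref{eq:F}.

Let $E=k[t_1,\dots,t_d]\otimes E(G)$, and let $\kappa\colon K\to E$ be the embedding from Theorem \ref{ThmPBW}. Write $U_{ij}(z,x,x'):=\lambda(u_{ij})$, a form of degree $n_j-n_i$ with coefficients in $E(G)$. We substitute $z=1$ and $x'=x+t$ in the algebra map $R'\to R\otimes E(G)$ with matrix $U$. This yields an algebra map
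\[
\sigma\colon B\to B\otimes E,\qquad\sigma(x_i)=x_i+t_i,\qquad\sigma(e_j)=\sum_ie_i\,U_{ij}(1,x,x+t).
\]
Let $W$ be the span of the $pe_j$, where $p$ is a monomial in $x$ with $\deg p+n_j\le2N$. Filter $W$ by the lexicographic order on the pairs $(n_j,\deg p)$. Then $\sigma(W)\subseteq W\otimes E$, and
\[
\sigma(pe_j)\equiv\sum_{n_i=n_j}pe_i\otimes\kappa(u_{ij})
\]
modulo lower terms. So we have a triangular family over $K$.

Finally, map $Q$ to $k[t]:=k[t_1,\dots,t_d]$ by $z\mapsto1$, $x\mapsto0$ and $x'\mapsto t$. By Theorem \ref{ThmPBW}, we can regard $k[t]\otimes_QG$ as a subalgebra of $E$, and then
\[
\iota\Big(\sum_jp_j(x)e_j\Big)=\sum_jp_j(t)\otimes u_{0j}.
\]
By Lemma \ref{LemModule} and \eqref{eq:Lift}, the $u_{0j}$ with $j\ge1$, together with a $k$-basis of $K$ containing $u_{00}=1$, are part of a $Q$-basis of $G$. Hence $\iota$ is injective and $\iota(B)\cap\kappa(K)=k$. Proposition \ref{PropFamily} completes the proof.
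\end{proof}

\subsection{Classification}

For the converse, we show that the dual of the canonical module is always homogeneous. We write $B^e=B\otimes B$.

\begin{lemma}\label{LemExt}
Let $B$ be an affine algebra.
\begin{enumerate}[label=(\arabic*)]
\item If $B$ is a right coideal subalgebra of a Hopf algebra $H$, then each $B$-module $\Ext^n_{B^e}(B,B^e)$ underlies a left relative Hopf module.
\item If $B$ is Cohen--Macaulay of pure dimension $d$, then $\Ext^d_{B^e}(B,B^e)\cong\Hom_B(\omega_B,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(1)}: Since $B^e$ is Noetherian and comodules are locally finite, $B$ has a resolution with colinear differentials by bimodules $F=B\otimes V\otimes B$, where $V$ is a finite dimensional comodule. For $\varphi\in F^\vee:=\Hom_{B^e}(F,B^e)$ define $\rho(\varphi)\colon F\to B^e\otimes H$ by
\[
\rho(\varphi)(y)=b_{(1)}\otimes c_{(1)}\otimes c_{(2)}S(y_{(1)})S^2(b_{(2)}),\qquad\text{where }\varphi(y_{(0)})=b\otimes c .
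\]
This map is right $B$-linear because $h_{(1)}S(h_{(2)})=\varepsilon(h)$, and left $B$-linear because $S(h_{(2)})S^2(h_{(1)})=\varepsilon(h)$. We obtain $\rho\colon F^\vee\to F^\vee\otimes H$, natural in $F$.

Identify $c\otimes\xi\otimes b\in B\otimes V^*\otimes B$ with the element $v\mapsto\xi(v)\,b\otimes c$ of $F^\vee$. Then $\rho$ is the tensor product coaction, with the last factor twisted by $S^2$. Hence multiplication on $c$ makes $F^\vee$ a left relative Hopf module, and the claim follows by passing to cohomology.

\emph{(2)}: For a Noether normalization $P$, the elements $x_i\otimes1-1\otimes x_i$ form a regular sequence in $B^e$ and annihilate $B$. Thus $\Ext^d_{B^e}(B,B^e)\cong\Hom_{B^e}(B,B\otimes_PB)$. Now use $B\otimes_PB\cong\Hom_P(\omega_B,B)$.
\end{proof}

\begin{theorem}\label{ThmCY}
For an affine variety $X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
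\item $X$ is Gorenstein of pure dimension with trivial canonical bundle.
\item $\mathcal{O}(X)$ is a quantum homogeneous space of some Hopf algebra, in such a way that all relative Hopf modules are free.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{ThmExistence} shows that (i) implies (ii). Assume (ii) and put $B=\mathcal{O}(X)$. By Lemma \ref{LemExt}, all $\Ext^n_{B^e}(B,B^e)$ are free. Near a smooth point on a component of dimension $d$, the diagonal is a regular embedding of codimension $d$. So these modules have rank one for $n=d$ and vanish otherwise. In particular, $d$ does not depend on the component. By \cite[Theorem 2]{AI08}, an affine algebra is Gorenstein if $\bigoplus_n\Ext^n_{B^e}(B,B^e)$ is invertible. Hence $\omega_B$ is invertible, and its inverse is free by Lemma \ref{LemExt}(2).
\end{proof}

\begin{example}
Complete intersections in affine space are Calabi--Yau, and so are connected graded Gorenstein algebras. All of them are thus quantum homogeneous spaces. The monomial curve $k[t^5,t^6,t^7,t^8]$ is graded Gorenstein, because its semigroup is symmetric. At the origin it has embedding codimension three and multiplicity $5<2^3$. So it is not a complete intersection, and hence not a monic tower. It is therefore a quantum homogeneous space, but not of any pointed Hopf algebra.
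\end{example}

\section{Punctured curves and finitary duals}\label{SecCurves}

An algebra is \emph{residually finite dimensional} if its finite dimensional modules separate its elements. Every subalgebra of the dual of a coalgebra has this property. This applies in particular to the finitary duals in which the quantum homogeneous spaces of \cite[Section 4.3]{Ben26} lie.

Let $\bar X$ be a smooth connected projective curve of genus $g\ge2$ with Jacobian $J$. Fix $p\in\bar X$, and put $X=\bar X\setminus\{p\}$ and $B=\mathcal{O}(X)$. Restriction identifies $J(k)$ with $\Pic(X)$, and $\omega_B$ corresponds to $\xi=K_{\bar X}-(2g-2)p$. As $p$ varies, $\xi$ traces out a curve whose differences generate $J$, and $J$ has only countably many closed subgroups. Hence $\xi$ generates a Zariski dense subgroup for all but countably many $p$.

\begin{theorem}\label{ThmObstruction}
Assume that $\xi$ generates a Zariski dense subgroup of $J$. If $B$ is a right coideal subalgebra of a Hopf algebra $H$, then $B$ acts through the counit on every finite dimensional $H$-module. Moreover, $X$ is not a quantum homogeneous space of any Hopf algebra that is residually finite dimensional or pointed.
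\end{theorem}

\begin{proof}
Let $V$ be a left $H$-module of dimension $n$. Make $M=B\otimes V$ a $B$-bimodule by
\[
b\cdot(c\otimes v)\cdot b'=b_{(1)}cb'\otimes b_{(2)}v .
\]
For a left relative Hopf module $L$, the map $l\otimes v\mapsto l_{(0)}\otimes l_{(1)}v$ is an isomorphism $L^{\oplus n}\cong M\otimes_BL$ of left $B$-modules. Taking $L=B$ shows that $M$ is free of rank $n$ on both sides. As a coherent sheaf on $X\times X$, it defines an effective cycle which is finite of degree $n$ over both factors. Let $Z$ be the closure of this cycle in $\bar X\times\bar X$.

The exact functor $M\otimes_B-$ acts on $K_0(B)=\mathbb{Z}\oplus\Pic(X)$. It sends the class of a general point $x$ to that of the divisor $Z(x)$. So its restriction to $\Pic(X)$ is the endomorphism $Z_*$ of $J$. By Lemma \ref{LemExt} we may take $L=\omega_B^{-1}$, which gives $Z_*\xi=n\xi$. By density, $Z_*$ is multiplication by $n$. If $\Delta_{\bar X}$ is the diagonal, the Lefschetz formula gives $Z\cdot\Delta_{\bar X}=n(2-2g)$. Write $Z=n'\Delta_{\bar X}+Z'$, where $n'\le n$ and $Z'$ is effective and does not contain the diagonal. Then
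\[
0\le Z'\cdot\Delta_{\bar X}=(n-n')(2-2g),
\]
so $n'=n$ and $Z'=0$.

Thus $M$ is supported on the diagonal. Consequently, the matrix entries of the map
\[
\sigma\colon B\to B\otimes\End(V),\qquad b\mapsto b_{(1)}\otimes b_{(2)}|_V
\]
are differential operators on $X$. They preserve subcomodules, so they act locally finitely on $B$.

We claim that a locally finite differential operator on $X$ is a scalar. Let $s$ be a local parameter at $p$, and write a nonscalar operator as $\sum_{i\le r}c_i(s)(s\partial_s)^i$ with $c_r\ne0$. Its symbol is a rational section of a line bundle of degree $r(2-2g)$ and is regular on $X$. Hence $c_r$ has a pole at $p$, also when $r=0$. Let $e>0$ be the largest pole order among the $c_i$. The coefficient of $s^{-N-e}$ in the image of $s^{-N}$ is a nonzero polynomial in $N$. So the operator raises every sufficiently large pole order by exactly $e$, and is not locally finite.

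Since $\sigma(1)=1\otimes\id$, it follows that $\sigma(b)=b\otimes\id$ for all $b$. Applying $\varepsilon\otimes\id$ proves the first assertion, which rules out residually finite dimensional Hopf algebras. Pointed ones are ruled out by Theorem \ref{ThmPointed}, since a monic tower has trivial canonical module and $\xi\neq0$.
\end{proof}

\end{document}
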